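\documentclass[prd,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\def \d {{\rm d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\ax}{\mathbf{a}\cdot\mathbf{x}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Photon rockets with arbitrary radiation patterns and optimal fuel consumption\\ in (anti-)de~Sitter universe}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Exact Robinson--Trautman spacetimes are constructed which describe photon rockets with freely prescribed emission, for any cosmological constant. It is proved that every smooth time-dependent radiation pattern, of any strength and without any symmetry, determines a unique solution from arbitrary smooth initial data. This solution exists until the mass parameter is used up. An explicit family of type~II rockets with collimated exhaust is also given. When sufficiently light, these follow any prescribed timelike trajectory with a ratio of final to initial mass arbitrarily close to $e^{-\eta}$, where $\eta$ is the accumulated rapidity. This value is optimal, whereas Kinnersley's rockets cannot exceed $e^{-3\eta}$. Corrections to the special-relativistic rocket equation, including losses to gravitational waves, are bounded over the whole flight of a low-power rocket.
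\end{abstract}

\pacs{04.20.Jb, 04.20.Ex, 04.30.Nk}
\maketitle

\section{Introduction}
\label{intro}

Robinson--Trautman spacetimes with pure radiation \cite{RobTra62,Stephanibook} provide exact models of a body that is driven by the recoil of the light it emits. Kinnersley's type~D solution \cite{Kin69,Bon94} permits any motion, but its radiation pattern consists only of a monopole and a dipole. Bonnor \cite{Bon96} found axially symmetric type~II rockets with more general patterns. Podolsk\'y \cite{Pod08} extended the axially symmetric rockets of both types to a non-zero cosmological constant~$\Lambda$. He later described Kinnersley rockets with $\Lambda$ in arbitrary motion and in any dimension \cite{Pod11}, see also \cite{GurSar02}.

Two aspects of these solutions have been studied in detail. The first is gravitational radiation, which is absent only in the Kinnersley case \cite{Dam95,DaiMorGle96,vonGonKram98,Cor00}. For axially symmetric rockets with ${\Lambda\ne0}$ this was recently shown by Fern\'andez-\'Alvarez and Senovilla \cite{FerSen26}. The second is fuel consumption \cite{Pod11,Fuz19,Le26}. A Kinnersley rocket which accumulates a rapidity $\eta$ retains at most a fraction $e^{-3\eta}$ of its mass, while an ideal photon rocket in special relativity retains $e^{-\eta}$. The same factor 3 occurs for the self-gravitating shells with a Kinnersley exterior constructed by Le \cite{Le26}.

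In the type~II models one chooses the metric and then computes the emission, which need not even be positive. Dain, Moreschi and Gleiser \cite{DaiMorGle96} formulated the converse problem of finding the metric for a \emph{given} emission, and left it open. Global solutions are known to exist in vacuum, by a theorem of Chru\'sciel \cite{Chr91} (see \cite{BicPod97} for ${\Lambda\neq0}$), and for homogeneous radiation \cite{BicPer87,PodSvi05}, which can be reduced to the vacuum case. For a general pattern, to our knowledge, only Damour's linearized solution \cite{Dam95} has been available.

Here we solve this problem in the full theory and remove the factor~3. After writing the metric in the rest frame of the rocket (Sec.~\ref{RT}), we give explicit rockets which follow any trajectory and approach the optimal mass ratio (Sec.~\ref{collimated}). We then prove global existence and uniqueness for an arbitrary radiation pattern (Sec.~\ref{general}) and derive some properties of the resulting motion (Sec.~\ref{prop}). All results hold for every value of $\Lambda$.

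\section{Robinson--Trautman spacetimes in the rest frame of the source}
\label{RT}

With ${G=c=1}$, the Robinson--Trautman metric is \cite{Stephanibook,Pod08}
\begin{align}
\d s^2={}&r^2g-2\,\d u\,\d r\nonumber\\
&-\Big(K-2r(\log P)_{,u}-\frac{2m}{r}-\frac{\Lambda}{3}r^2\Big)\d u^2,
\label{RTmetric}
\end{align}
where ${m=m(u)}$, and the 2-metric ${g=2P^{-2}\d\zeta\,\d\bar\zeta}$ has Gaussian curvature $K$, Laplacian $\Delta_g$ and area element $\d A$. For the source ${T_{\mu\nu}=n^2r^{-2}u_{,\mu}u_{,\nu}}$, Einstein's equations reduce to
\begin{equation}
\Delta_gK+12m(\log P)_{,u}-4m_{,u}=16\pi n^2,
\label{RTeq}
\end{equation}
which does not contain $\Lambda$. By a \emph{rocket} we mean a smooth solution with ${m>0}$ and ${n^2\ge0}$ for which $g$ is a regular metric on the 2-sphere. There are thus no strings or struts.

We label points of the sphere by unit vectors $\tilde\bx$ and put ${P=e^{-\tilde\lambda}(1+\frac12\zeta\bar\zeta)}$, so that ${g=e^{2\tilde\lambda}|\d\tilde\bx|^2}$. The symbols $\nabla$, $\Delta$, $\av{\,\cdot\,}$ denote the derivative, Laplacian and mean value on the unit round sphere, and ${\|f\|^2=\av{|f|^2}}$. The spaces $L^p$ and $H^s$ also refer to the round sphere.

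The null vectors ${\ell=e^{\tilde\lambda}(1,\tilde\bx)}$ form a section of the light cone of an auxiliary Minkowski space, with induced metric $g$. The future timelike vector
\begin{equation}
\frac{m}{4\pi}\oint \ell\,\d A=M\,v\,,\qquad v\cdot v=-1\,,
\label{Bondi}
\end{equation}
defines the mass ${M(u)>0}$ and the velocity $v(u)$ of the rocket. For ${\Lambda=0}$ it is the Bondi momentum \cite{DaiMorGle96}, and we use the same definition for all $\Lambda$. A change ${\d u=c(u)\,\d u'}$, ${r=r'/c}$ multiplies $P$, $m$, $n^2$ by $c$, $c^3$, $c^4$, respectively, and leaves (\ref{Bondi}) unchanged. We use it to give $g$ the area $4\pi$.

Next, we complete $v$ to a non-rotating orthonormal frame,
\begin{equation}
v_{,u}=a^ie_i\,,\qquad e_{i,u}=a_i\,v\,,
\label{frame}
\end{equation}
which defines the acceleration $\ba(u)$. The rest-frame direction $\bx$ and the function $\lambda(u,\bx)$ are introduced by ${\ell=e^{\lambda}(v+x^ie_i)}$. Our choices of $u$ and of the frame are then expressed by
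\begin{equation}
\av{e^{2\lambda}}=1\,,\qquad \av{e^{3\lambda}\bx}=0\,.
\label{gauge}
\end{equation}
At fixed $\tilde\bx$ we have ${\ell_{,u}=\tilde\lambda_{,u}\ell}$. The frame components of this relation give ${\d\bx/\d u=-\bX}$ and ${\tilde\lambda_{,u}=w}$, where
\begin{equation}
\bX=\ba-(\ax)\,\bx\,,\quad w=\lambda_{,u}-\bX\cdot\nabla\lambda+\ax\,.
\label{Xw}
\end{equation}
The field ${\bX=\nabla(\ax)}$ is a conformal Killing vector with divergence $-2\,\ax$. The metric becomes
\begin{align}
\d s^2={}&r^2e^{2\lambda}\,|\d\bx+\bX\,\d u|^2-2\,\d u\,\d r\nonumber\\
&-\Big(K+2rw-\frac{2m}{r}-\frac{\Lambda}{3}r^2\Big)\d u^2,
\label{metric}
\end{align}
with ${K=e^{-2\lambda}(1-\Delta\lambda)}$, and the field equation is
\begin{equation}
12\,m\,w=e^{-2\lambda}(\Delta K-16\pi\sigma)-4m_{,u}\,.
\label{field}
\end{equation}
Conversely, on integrating (\ref{frame}), any functions $\lambda$, $\ba$, $m$ in (\ref{metric}) define a metric of the form (\ref{RTmetric}).

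We call ${\sigma\equiv n^2e^{2\lambda}}$ the \emph{radiation pattern}. Since ${n^2\d A=\sigma\,\d\Omega}$, it is the power emitted per unit solid angle of the rest frame. The luminosity and the nominal thrust are
\begin{equation}
L=4\pi\av{\sigma}\,,\qquad \bT=-4\pi\av{\sigma\bx}\,.
\label{LT}
\end{equation}
Multiplying (\ref{field}) by $e^{2\lambda}$ and averaging, we find
\begin{equation}
6m\,\av{e^{2\lambda}}_{,u}=-4m_{,u}\av{e^{2\lambda}}-4L\,,
\label{area}
\end{equation}
so that ${m_{,u}=-L}$ when (\ref{gauge}) holds.

We will also need the known balance of momentum \cite{DaiMorGle96} in these variables. Put ${V=e^{-\lambda}}$, ${\mu=me^{3\lambda}}$, and let $N$ be the trace-free part of $\nabla\nabla V$. Then ${K=V^2+V\Delta V-|\nabla V|^2}$, and Bochner's formula gives
\begin{equation}
\Delta K=V\Delta(\Delta+2)V-2|N|^2.
\label{DeltaK}
\end{equation}
Therefore (\ref{field}) is equivalent to
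\begin{align}
&\mu_{,u}-\bX\cdot\nabla\mu+3(\ax)\,\mu=\tfrac14\Delta(\Delta+2)V-\F\,,\nonumber\\
&\F\equiv e^{\lambda}\big(4\pi\sigma+\tfrac12|N|^2\big)\,.
\label{aspect}
\end{align}
The operator ${\Delta(\Delta+2)}$ annihilates $1$ and $\bx$. Integration by parts thus yields, whether or not (\ref{gauge}) holds,
\begin{align}
\av{\mu}_{,u}+\ba\cdot\av{\mu\bx}&=-\av{\F}\,,\nonumber\\
\av{\mu\bx}_{,u}+\ba\,\av{\mu}&=-\av{\F\bx}\,.
\label{moments}
\end{align}
With (\ref{gauge}) we have ${M=\av{\mu}}$, and these are the exact equations of motion
\begin{equation}
M_{,u}=-\av{\F}\,,\qquad M\ba=-\av{\F\bx}\,.
\label{motion}
\end{equation}
By (\ref{DeltaK}), the gravitational part of the mass loss is
\begin{equation}
L_{\rm g}\equiv\tfrac12\av{e^\lambda|N|^2}=\tfrac14\av{\nabla e^\lambda\cdot\nabla K}\,.
\label{Lg}
\end{equation}

Because ${\F\ge0}$, every rocket obeys the familiar bound (cf. Lemma~2.1 of \cite{Le26})
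\begin{equation}
\frac{M(u)}{M(0)}\le e^{-\eta(u)},\qquad \eta(u)\equiv\int_0^u|\ba|\,\d u\,.
\label{bound}
\end{equation}
The Kinnersley rockets are the case ${\lambda=0}$. For these ${M=m}$ and ${4\pi\sigma=-m_{,u}-3m\,\ax}$, so positivity of $\sigma$ imposes the stronger restriction ${M(u)/M(0)\le e^{-3\eta}}$.

\section{Collimated rockets with $\Lambda$}
\label{collimated}

The conditions (\ref{gauge}) can be solved explicitly. Take ${M(u)>0}$ and a function ${h(u,\bx)>-1}$ with ${\av{h}=0}$ and ${\av{h\bx}=0}$, and set
\begin{equation}
e^{2\lambda}=\frac{(1+h)^{2/3}}{\av{(1+h)^{2/3}}}\,,\quad
m=M\av{(1+h)^{2/3}}^{3/2}.
\label{param}
\end{equation}
Then ${\mu=M(1+h)}$. For any $\ba(u)$, the metric (\ref{metric}) is an exact solution whose mass and acceleration are precisely $M$ and $\ba$, and whose pattern is given by (\ref{aspect}). The task is to choose $h$ so that $\sigma$ stays positive while $M$ decreases as slowly as possible.

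For a constant ${\varepsilon>0}$, define
\begin{equation}
\omega=\sqrt{|\ba|^2+\varepsilon^2}\,,\qquad W=\omega+\ax>0\,,
\end{equation}
and let ${\Pi f=f-\av{f}-3\av{f\bx}\cdot\bx}$ be the projection that removes the monopole and dipole. Our choice is
\begin{align}
M&=M_0\exp\Big(-\int_0^u\omega\,\d u\Big),\nonumber\\
h&=-6M\,\Pi\big[\,W\log(W/\varepsilon)\,\big].
\label{explicit}
\end{align}
The function $W\log W$ is known in another context, as the supertranslation associated with a boosted mass \cite{VenVil22}.

\medskip
\noindent{\bf Theorem 1.} \emph{Let $\ba(u)$ be smooth on $[0,U]$ or $[0,\infty)$, with $\ba$ and $\ba_{,u}$ bounded, and let ${\varepsilon>0}$. There is ${M_*>0}$, depending only on $\varepsilon$ and these two bounds, such that for ${0<M_0\le M_*}$ the metric (\ref{metric}), (\ref{param}), (\ref{explicit}) is a rocket with ${n^2>0}$ everywhere. It has acceleration $\ba(u)$ and satisfies}
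\begin{equation}
M(u)/M(0)\ge e^{-\eta(u)-\varepsilon u}.
\label{ratio}
\end{equation}
\emph{Consequently, the supremum of $M(U)/M(0)$ over all rockets with a given acceleration on $[0,U]$ equals $e^{-\eta(U)}$.}
\medskip

Indeed, on functions of ${\xi=\ax/|\ba|}$ the operator ${\Delta(\Delta+2)}$ acts as ${\partial_\xi^2(1-\xi^2)^2\partial_\xi^2}$. Since ${|\ba|^2(1-\xi^2)=2\omega W-W^2-\varepsilon^2}$, we obtain
\begin{align}
&\Delta(\Delta+2)\big[W\log(W/\varepsilon)\big]
=\partial_W^2\,\frac{(W^2-2\omega W+\varepsilon^2)^2}{W}\nonumber\\
&\qquad=2\,\big(\varepsilon^4W^{-3}-\omega+3\,\ax\big).
\label{WlogW}
\end{align}
The first and last expressions also agree when ${\ba=0}$, where both vanish.

Now ${\varepsilon^2/(2\omega)\le W\le2\omega}$. Hence $h/M$ and $h_{,u}/M$ are bounded together with their angular derivatives, by constants which depend only on the quantities named in the theorem. The same is true of the error terms below. For small $M_0$ we have ${|h|\le\frac12}$, and (\ref{param}) with ${\av{h}=0}$ gives
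\begin{equation}
V=1+2M\,\Pi\big[W\log(W/\varepsilon)\big]+O(M^2)
\end{equation}
in the $C^4$ norm on the sphere. Thus ${|N|^2=O(M^2)}$, and (\ref{WlogW}) implies
\begin{equation*}
\tfrac14\Delta(\Delta+2)V=M\big(\varepsilon^4W^{-3}-\omega+3\,\ax\big)+O(M^2).
\end{equation*}
The left-hand side of (\ref{aspect}) is ${M(-\omega+3\,\ax)+O(M^2)}$. Subtracting, we find
\begin{equation}
4\pi\sigma\,e^{\lambda}=M\Big[\frac{\varepsilon^4}{(\omega+\ax)^3}+O(M)\Big].
\label{beam}
\end{equation}
The first term in the bracket is at least $\varepsilon^4/(2\omega)^3$, and ${M\le M_0}$. Therefore $\sigma$ is positive at all times if $M_0$ is small enough. The inequality (\ref{ratio}) follows from ${\omega\le|\ba|+\varepsilon}$. Letting ${\varepsilon\to0}$ and using (\ref{bound}) completes the proof.

For ${\varepsilon\ll|\ba|}$, the pattern (\ref{beam}) is a backward beam of angular width about $\varepsilon/|\ba|$. The ratio of thrust to the rate of mass loss, gravitational waves included, is exactly $|\ba|/\omega$. It can be arbitrarily close to $1$, compared with at most $\frac13$ in the Kinnersley family. For example, to reach the speed $0.99$ from rest in Minkowski space, a Kinnersley rocket must start with at least ${199^{3/2}\approx2807}$ times its final mass. For the present rockets any factor above ${199^{1/2}\approx14.1}$ is possible.

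When $\ba$ has a fixed direction, these solutions are particular members of the axially symmetric class of \cite{Bon96,Pod08}. In general the axis of the beam turns during the flight. On any interval where ${\ba=0}$ we have ${h=0}$, which is the Vaidya--(anti-)de~Sitter metric. If $\ba$ vanishes near both ends of the flight, $M$ can thus be continued smoothly to constant values at an arbitrarily small extra cost. The spacetime then begins and ends exactly as Schwarzschild--(anti-)de~Sitter.

\section{Rockets with an arbitrary radiation pattern}
\label{general}

We now prescribe the emission and solve for both the geometry and the motion.

\medskip
\noindent{\bf Theorem 2.} \emph{(a) Let ${m_0>0}$, let $\lambda_0$ be any smooth function satisfying (\ref{gauge}), and let ${\sigma(u,\bx)\ge0}$ be smooth for ${u\ge0}$. Put}
\begin{equation}
m(u)=m_0-\int_0^uL\,\d u\,,
\label{mass}
\end{equation}
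\emph{and let $u_*$ be the first zero of $m$, or $\infty$ if there is none. Then (\ref{gauge}) and (\ref{field}) have a unique smooth solution $\lambda(u,\bx)$, $\ba(u)$ with ${\lambda(0,\cdot)=\lambda_0}$ on the whole interval ${0\le u<u_*}$.}

\emph{(b) Alternatively, let smooth functions ${m(u)>0}$ and ${n^2(u,\tilde\bx)\ge0}$ be given for ${0\le u<U\le\infty}$ in the original coordinates. For every smooth initial $\tilde\lambda$, equation (\ref{RTeq}) has a unique smooth solution for ${0\le u<U}$.}
\medskip

The conditions on $\lambda_0$ only fix the coordinates, so the initial geometry is arbitrary. Part (b) with constant $m$ is the problem posed in \cite{DaiMorGle96}.

The proof uses the Liouville and Calabi energies, which are standard tools for the vacuum equation \cite{Chr91,Chen01,Str02}. With a source they are no longer monotonic, and we must show that they cannot diverge in a finite time.

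\subsection{Inequalities on the sphere}

We use three published results. Onofri's inequality \cite{Ono82} states that, for all ${f\in H^1}$,
\begin{equation}
\log\av{e^f}\le\av{f}+\tfrac14\|\nabla f\|^2.
\label{Onofri}
\end{equation}
Gui and Moradifam \cite{GuiMor18}, sharpening a result of Aubin \cite{Aub79}, proved that $\frac14$ can be replaced by $\frac18$ if ${\av{e^f\bx}=0}$. The Kazdan--Warner identity \cite{KazWar74} states that
\begin{equation}
\av{e^{2\lambda}\,\mathbf{Y}\cdot\nabla K}=0
\label{KW}
\end{equation}
for every conformal Killing vector $\mathbf{Y}$.

The Liouville energy is ${E=\|\nabla\lambda\|^2+2\av{\lambda}}$. Assume (\ref{gauge}). Jensen's inequality gives ${\av{\lambda}\le0}$ and ${\av{e^{3\lambda}}\ge1}$, while the improved form of (\ref{Onofri}) with ${f=3\lambda}$ gives
\begin{equation*}
0\le\tfrac23\log\av{e^{3\lambda}}\le2\av{\lambda}+\tfrac34\|\nabla\lambda\|^2=E-\tfrac14\|\nabla\lambda\|^2.
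\end{equation*}
It follows that
\begin{gather}
E\le\|\nabla\lambda\|^2\le4E\,,\qquad -\tfrac32E\le\av{\lambda}\le0\,,\nonumber\\
1\le M/m\le e^{3E/2}.
\label{coercive}
\end{gather}
By (\ref{Onofri}), a bound on $E$ also bounds $\av{e^{q\lambda}}$ for each real~$q$.

Next, let ${\varrho\ge0}$ with ${\av{\varrho}=1}$. For real $\beta$, Jensen's inequality gives ${\beta\av{\varrho f}\le\av{\varrho\log\varrho}+\log\av{e^{\beta f}}}$. Applying (\ref{Onofri}) and optimizing in $\beta$, we obtain
\begin{equation}
|\av{\varrho f}-\av{f}|\le\av{\varrho\log\varrho}^{1/2}\,\|\nabla f\|\,.
\label{entropy}
\end{equation}
For ${\varrho=e^{2\lambda}}$ we have ${\av{\varrho\log\varrho}\le\log\av{e^{4\lambda}}\le4\|\nabla\lambda\|^2}$, and hence
\begin{equation}
|\av{e^{2\lambda}f}-\av{f}|\le4\sqrt{E}\;\|\nabla f\|\,.
\label{key}
\end{equation}
The constant here grows only as $\sqrt E$, not exponentially. This is what allows a source of any strength.

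\subsection{Local solutions}

In case (a), we use (\ref{motion}) to replace $\ba$ in (\ref{field}) by
\begin{equation}
\ba=-\av{\F\bx}/\av{\mu}\,.
\label{aofl}
\end{equation}
This is a smooth function of $u$ and of ${\lambda\in C^2}$. With a new time defined by ${\d t=\d u/(12m)}$, equation (\ref{field}) reads
\begin{align}
\lambda_{,t}={}&e^{-4\lambda}\big[-\Delta^2\lambda+4\nabla\lambda\cdot\nabla\Delta\lambda\nonumber\\
&\qquad\ +(4|\nabla\lambda|^2-2\Delta\lambda)(1-\Delta\lambda)\big]\label{parabolic}\\
&-4m_{,u}-16\pi\sigma e^{-2\lambda}+12m(\bX\cdot\nabla\lambda-\ax).\nonumber
\end{align}
In case (b), $\tilde\lambda$ satisfies the same equation with ${\ba=0}$ and with $\sigma e^{-2\lambda}$ replaced by the given $n^2$.

Both equations are quasilinear and parabolic. All terms except $-e^{-4\lambda}\Delta^2\lambda$ define a smooth map between the H\"older spaces $C^{3,\gamma}$ and $C^{0,\gamma}$. The usual contraction argument based on Schauder estimates (see e.g. \cite{Lun95}) therefore gives, for smooth data, a unique smooth solution for a short time.

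In case (a) this solution preserves (\ref{gauge}). Indeed, (\ref{area}) and (\ref{mass}) give a homogeneous linear equation for ${\av{e^{2\lambda}}-1}$, while (\ref{moments}) and (\ref{aofl}) give ${\av{\mu\bx}_{,u}=0}$. Conversely, every solution of (\ref{gauge}) and (\ref{field}) satisfies (\ref{aofl}), which proves uniqueness.

\subsection{Bounds on the two energies}
\label{energies}

Consider a rocket satisfying (\ref{gauge}) on a finite interval ${0\le u<u_1}$, on which
\begin{equation}
m\ge m_1>0\,,\qquad 0\le\sigma\le C\,(1+e^{2\lambda})\,.
\label{hyp}
\end{equation}
Here and in the rest of this section, $C$ denotes various constants independent of $u$. We will show that \emph{$\lambda$ is bounded in $H^2$}.

The range of $t$ is finite and $L$ is bounded. Define $\psi$ by
\begin{equation}
\Delta\psi=4\,(Le^{2\lambda}-4\pi\sigma)\,,\qquad\av{\psi}=0\,,
\label{psi}
\end{equation}
which is solvable because the source has zero mean. The field equation (\ref{field}) then becomes
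\begin{equation}
12\,m\,w=\Delta_g(K+\psi)\,.
\label{flow}
\end{equation}

The variation of $E$ is $2\av{Ke^{2\lambda}\delta\lambda}$. By (\ref{Xw}), ${2e^{2\lambda}(\lambda_{,u}-w)}$ is the divergence of $e^{2\lambda}\bX$, and by (\ref{KW}) this term does not contribute. Writing ${y=\|\nabla K\|}$, we get
\begin{equation}
E_{,t}=-2y^2+8\,\big\langle(K-\av{K})(Le^{2\lambda}-4\pi\sigma)\big\rangle.
\label{Et}
\end{equation}
By (\ref{hyp}), the last term is at most ${C\av{(1+e^{2\lambda})f}}$ with ${f=|K-\av{K}|}$. We have ${\|\nabla f\|=y}$, and ${\av{f}\le y}$ by Poincar\'e's inequality. Thus (\ref{key}) gives
\begin{equation}
E_{,t}\le-2y^2+C(1+\sqrt E)\,y\le C(1+E)\,.
\end{equation}
Hence $E$ is bounded. So are $\av{\lambda}$ and all $L^p$ norms of $e^{\pm\lambda}$ with ${p<\infty}$. In particular, $\Delta\psi$ is bounded in $L^4$. The gradient of the Green function of $\Delta$ lies in $L^{4/3}$, so $\nabla\psi$ is uniformly bounded.

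We turn to the Calabi energy
\begin{equation*}
Q=\|Ke^\lambda\|^2=\frac1{4\pi}\oint K^2\,\d A\,.
\end{equation*}
Let $Df$ denote the trace-free Hessian of $f$ with respect to~$g$. Its divergence is ${\frac12\,\d\Delta_gf+K\,\d f}$, so the divergence of $DK$ is ${\frac12\,\d(\Delta_gK+K^2)}$. Since $Q$ is invariant under diffeomorphisms, we may differentiate it at fixed $\tilde\bx$, where ${g_{,u}=2wg}$ and ${K_{,u}=-\Delta_gw-2Kw}$. Using (\ref{flow}) and integrating by parts,
\begin{align}
4\pi Q_{,t}&=-2\oint(\Delta_gK+K^2)\,\Delta_g(K+\psi)\,\d A\nonumber\\
&=-4\oint DK\cdot(DK+D\psi)\,\d A\nonumber\\
&\le\oint|D\psi|_g^2\,\d A\nonumber\\
&=\oint\Big[\tfrac12(\Delta_g\psi)^2-K|\d\psi|_g^2\Big]\d A\,.
\end{align}
In terms of the round metric this is
\begin{equation}
Q_{,t}\le\tfrac12\av{e^{-2\lambda}(\Delta\psi)^2}-\av{K|\nabla\psi|^2}\le C(1+\sqrt Q)\,,
\end{equation}
where we used ${\av{|K|}\le\sqrt Q\,\|e^{-\lambda}\|}$. Hence $Q$ is bounded.

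By H\"older's inequality, ${\Delta\lambda=1-(Ke^\lambda)\,e^\lambda}$ is now bounded in $L^{3/2}$. The Green function lies in $L^3$, so $\lambda$ is uniformly bounded. The same formula then bounds $\Delta\lambda$ in $L^2$, and thus $\lambda$ in $H^2$.

\subsection{Global existence}

Suppose that the maximal smooth solution ends at a time $u_1$ smaller than $u_*$ in case (a), or smaller than $U$ in case (b).

In case (a), the assumptions (\ref{hyp}) hold for ${u<u_1}$. Thus $\lambda$ is bounded in $H^2$, $N$ is bounded in $L^2$, and $\ba$ is bounded by (\ref{aofl}).

In case (b), equation (\ref{area}) in the original coordinates shows that $\log\av{e^{2\tilde\lambda}}$ has a bounded derivative, because $n^2$ is bounded. The factor $c(u)$ which normalizes the area is therefore bounded above and below. After passing to the rest frame, the interval remains finite, $m$ is bounded below and ${\sigma\le Ce^{2\lambda}}$. So (\ref{hyp}) holds, and $\lambda$ is bounded in $H^2$. Moreover, ${\eta\le\log(M(0)/m_1)}$ by (\ref{bound}) and (\ref{coercive}). The frames (\ref{frame}) thus stay in a compact subset of the Lorentz group, and the original function $\tilde\lambda$ is bounded in $H^2$ as well.

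In either case we have a solution of (\ref{parabolic}) which is bounded in $H^2$, with $\ba$ bounded. Let ${s=2k+2\ge4}$. Differentiating (\ref{parabolic}) gives
\begin{equation}
\Delta^{k-1}\lambda_{,t}=-e^{-4\lambda}\Delta^{k+1}\lambda+R\,.
\end{equation}
Apart from a bounded term, $R$ is a finite sum of products ${\nabla^{j_1}\lambda\cdots\nabla^{j_p}\lambda}$ with bounded coefficients, where ${1\le j_i\le s-1}$ and ${\sum j_i\le s}$. In every such product ${\sum(j_i-1)\le s-2}$. The Sobolev embedding and interpolation between $H^2$ and $H^s$ give
\begin{gather*}
\|\nabla^{j}\lambda\|_{L^{2p}}\le C\|\lambda\|_{H^{j+1-1/p}}\le C\,(1+\|\lambda\|_{H^s})^{\theta_j},\\
\theta_j=\frac{\max(0,\,j-1-1/p)}{s-2}\,.
\end{gather*}
The exponents in each product satisfy ${\sum\theta_{j_i}<1}$. By H\"older's inequality, ${\|R\|\le C(1+\|\Delta^{k+1}\lambda\|)^\theta}$ with some ${\theta<1}$. Consequently,
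\begin{equation*}
\tfrac12\big(\|\Delta^k\lambda\|^2\big)_{,t}\le-C^{-1}\|\Delta^{k+1}\lambda\|^2+\|R\|\,\|\Delta^{k+1}\lambda\|\le C\,.
\end{equation*}
All angular derivatives of $\lambda$, and by (\ref{parabolic}) those of $\lambda_{,t}$, are therefore bounded. The solution has a smooth limit as ${u\to u_1}$, from which it can be continued. This contradiction proves Theorem~2.

If the emission stops at a time before $u_*$, the later evolution is a vacuum one. By \cite{Chr91,BicPod97}, the spacetime then approaches the Schwarzschild--(anti-)de~Sitter solution exponentially fast.

\section{Some physical properties}
\label{prop}

\subsection{Trajectories in Minkowski and (anti-)de~Sitter universe}

Since ${r=0}$ is a curvature singularity, the trajectory of a rocket is understood, as in \cite{Kin69,Pod08,Pod11}, as a worldline in the background space. It is the worldline with proper time $u$ and acceleration $\ba(u)$. This follows from the Newman--Unti construction \cite{NewUnt63,Pod11}, which is very short in the present variables.

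For ${\Lambda\ne0}$ the background is the hyperboloid ${Z\cdot Z=3/\Lambda}$ in a flat five-dimensional space. A timelike worldline $z(u)$ on it, carrying a non-rotating orthonormal triad $\hat e_i$, satisfies
\begin{equation}
z_{,uu}=a^i\hat e_i+\tfrac13\Lambda\,z\,,\qquad \hat e_{i,u}=a_i\,z_{,u}\,.
\end{equation}
Every smooth timelike worldline arises from some $\ba(u)$. Its future null cones are parametrized by
\begin{equation}
Z=z+r\,\hat k\,,\qquad \hat k=z_{,u}+x^i\hat e_i\,.
\end{equation}
Differentiation gives
\begin{align*}
\d Z={}&\big(z_{,u}+\tfrac13\Lambda r z\big)\d u+\hat k\,(\d r+r\,\ax\,\d u)\\
&+r\,\hat e_i\,(\d x^i+X^i\d u)\,,
\end{align*}
and therefore
\begin{align}
\d Z\cdot\d Z={}&r^2|\d\bx+\bX\d u|^2-2\,\d u\,\d r\nonumber\\
&-\big(1+2r\,\ax-\tfrac13\Lambda r^2\big)\d u^2.
\label{background}
\end{align}
This is (\ref{metric}) with ${\lambda=0}$ and ${m=0}$. For ${\Lambda=0}$ the same formulas hold in four-dimensional Minkowski space. As ${M_0\to0}$, the metrics of Theorem~1 converge smoothly to (\ref{background}) on compact subsets of ${r>0}$, with $\ba(u)$ unchanged.

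\subsection{Motion of rockets of small power}

Special relativity predicts the acceleration $\bT/m$, with $\bT$ and $m$ given by (\ref{LT}) and (\ref{mass}). We can bound the deviation of the exact solution from this prediction. Let ${\Gamma=\max\sigma/\av{\sigma}\ge1}$ be the directivity of the beam, with ${\Gamma=1}$ when ${L=0}$.

\medskip
\noindent{\bf Theorem 3.} \emph{There are universal constants ${\kappa_0>0}$ and $C$ with the following property. If ${\lambda_0=0}$ in Theorem~2(a), and ${L(1+\log\Gamma)\le\kappa\le\kappa_0}$ throughout the flight, then for all ${u<u_*}$}
\begin{gather}
0\le\log(M/m)\le C\kappa^2,\label{Mm}\\
\int_0^u\Big(\Big|\ba-\frac{\bT}{m}\Big|+\frac{L_{\rm g}}{M}\Big)\d u\le C\kappa\,\log\frac{m_0}{m(u)}\,.
\label{error}
\end{gather}
\medskip

To prove this, assume first that ${E\le E_0\le1}$, and put ${\nu=\|\lambda\|_{H^1}}$. All constants below are universal. By (\ref{coercive}), $\nu^2$ is comparable to $E$. Taylor's formula, (\ref{Onofri}) and the embedding of $H^1$ in $L^p$ give
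\begin{equation*}
\|e^{q\lambda}-1\|\le C\nu\,,\quad\|e^{q\lambda}-1-q\lambda\|\le C\nu^2
\end{equation*}
for ${q=1,2,3}$. Since ${\av{Ke^{2\lambda}}=1}$, the inequality (\ref{key}) gives ${|1-\av{K}|\le4y}$, and so ${\|K-1\|_{L^4}\le Cy}$. The definition of $K$ and the conditions (\ref{gauge}) imply
\begin{align*}
(\Delta+2)\lambda&=-(K-1)e^{2\lambda}-(e^{2\lambda}-1-2\lambda)\,,\\
3\av{\lambda\bx}&=-\av{(e^{3\lambda}-1-3\lambda)\,\bx}\,.
\end{align*}
The kernel of ${\Delta+2}$ is spanned by the $x^i$, so that ${\|\lambda\|_{H^2}\le Cy+C\nu^2}$. We fix $E_0$ small enough for the last term to be absorbed. Using also
\begin{equation*}
2\|\nabla e^\lambda\|^2=-\av{(e^{2\lambda}-1)\Delta\lambda}
\end{equation*}
and (\ref{Lg}), we obtain
\begin{equation}
E\le Cy^2,\quad\|e^\lambda-1\|_{H^1}\le Cy\,,\quad L_{\rm g}\le Cy^2.
\label{small}
\end{equation}

Put ${\delta=L(1+\log\Gamma)^{1/2}}$, so that ${\delta^2\le\kappa L\le\kappa^2}$. The inequality (\ref{entropy}) with ${\varrho=\sigma/\av{\sigma}}$ gives
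\begin{equation}
4\pi|\av{\sigma f}|\le\delta\,\|f\|_{H^1},
\label{sigmaf}
\end{equation}
which holds trivially if ${L=0}$. From (\ref{Et}), (\ref{key}), (\ref{sigmaf}) and (\ref{small}) it follows that
\begin{equation}
E_{,t}\le-y^2+C\delta^2\le-C^{-1}E+C\kappa^2.
\label{decay}
\end{equation}
As ${E(0)=0}$, we have ${E\le C\kappa^2}$ for as long as ${E\le E_0}$. For small $\kappa_0$ the value $E_0$ is thus never reached, and (\ref{Mm}) follows from (\ref{coercive}). The first inequality in (\ref{decay}) also gives ${\int y^2\d t\le C\int\delta^2\d t}$.

Finally, by (\ref{motion}),
\begin{equation*}
M\ba-\bT=-4\pi\av{\sigma(e^\lambda-1)\bx}-\tfrac12\av{e^\lambda|N|^2\bx}\,.
\end{equation*}
By (\ref{small}) and (\ref{sigmaf}), its magnitude is at most ${C(\delta y+y^2)}$. We also have ${0\le1-m/M\le\frac32E\le Cy^2}$ and ${|\bT|\le\kappa_0}$. The integrand in (\ref{error}) is therefore at most ${C(\delta^2+y^2)/m}$. Since ${\d u/m=12\,\d t}$, the integral is at most ${C\kappa\int L\,\d u/m}$, which proves (\ref{error}).

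The unit of $L$ is ${c^5/G\approx3.6\times10^{52}\,}$W, and the directivity enters only through its logarithm. No restriction is placed on how quickly the beam is switched or steered, and the constants do not deteriorate as ${m\to0}$.

\subsection{Relation to the Kinnersley rockets}

A rocket is of type~D on a whole hypersurface ${u=\,}$const. only if ${\lambda=0}$ there. Indeed, with the Weyl scalars listed in \cite{Pod08}, the $r^{-5}$ part of the condition ${3\Psi_2\Psi_4=2\Psi_3^2}$ is ${(P^2K_{,\bar\zeta})_{,\bar\zeta}=0}$. The $g$-gradient of $K$ is then a conformal Killing vector, and $K$ is constant by (\ref{KW}). Hence ${N=0}$ by (\ref{Lg}), $V$ is an affine function of $\bx$, and (\ref{gauge}) gives ${\lambda=0}$. In particular, the rockets (\ref{explicit}) are of type~II whenever they accelerate.

The Kinnersley value $e^{-3\eta}$ nevertheless keeps a meaning in the whole family: it cannot be improved by a \emph{sudden} straight manoeuvre. Suppose that ${\lambda=0}$ at ${u=0}$ and at ${u=U}$, that the two velocities have relative rapidity ${\chi>0}$, and that ${b\equiv M(U)/M(0)>e^{-3\chi}}$. In the fixed initial rest frame, ${\tilde\mu=me^{3\tilde\lambda}}$ changes from $M(0)$ to $M(0)B$, where
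\begin{equation*}
B=b\,(\cosh\chi-\tilde x^3\sinh\chi)^{-3}
\end{equation*}
and the third axis points along the final velocity. We have ${B>1}$ on a cap around this axis. Choose a smooth ${f\ge0}$ which is supported in the cap and is not identically zero. In the fixed frame, (\ref{aspect}) holds with ${\ba=0}$ and a non-negative $\F$. Multiplying it by $f$ and integrating, we obtain
\begin{align}
M(0)\,\av{f(B-1)}&\le\tfrac14\,\tau\,\max|\Delta(\Delta+2)f|\,,\nonumber\\
\tau&\equiv\int_0^U\av{e^{-\tilde\lambda}}\,\d u\,.
\end{align}
For ${\Lambda=0}$, $\tau$ is the duration of the manoeuvre in Bondi time \cite{DaiMorGle96}, averaged over directions. Thus $\tau/M(0)$ is bounded below by a positive number which depends only on $b$ and $\chi$.

\section{Conclusions}

We showed that the emission of a Robinson--Trautman photon rocket can be prescribed freely, for any cosmological constant. Each smooth non-negative pattern determines, from arbitrary smooth initial data, a unique spacetime (\ref{metric}). No singularity forms at ${r>0}$ while the mass parameter (\ref{mass}) is positive. This answers the question of Dain, Moreschi and Gleiser.

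We also determined the best possible mass ratio in this family. The explicit solutions (\ref{param}), (\ref{explicit}) follow any smooth timelike trajectory of finite duration in Minkowski or (anti-)de~Sitter universe and approach the limit $e^{-\eta}$, in place of $e^{-3\eta}$. A gain over the Kinnersley value takes a time at least proportional to the mass. For small power, the motion obeys the special-relativistic rocket equation up to the error (\ref{error}).

These spacetimes describe only the exterior field. Matching them to a regular interior, as was done for the Kinnersley metric in \cite{Le26}, remains to be studied.

\end{document}
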